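\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\oL}{\overline L}
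\newcommand{\Spc}{\Sp_{\mathrm{frct}}}
\newcommand{\SpM}{\Sp_{\mathrm{MHS}}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title[Sharp semicontinuity of the spectrum]{Sharp semicontinuity of the Hodge spectrum of analytic germs on isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a semicontinuity inequality for the Hodge spectrum of an analytic germ on an isolated singularity of any dimension $n\ge2$, when both the germ and the ambient space are deformed. It holds for every open interval of length one. Its correction term is given by Hodge numbers of the ambient deformation. For surfaces this strengthens a theorem of Borodzik and N\'emethi.

The correction term is sharp: equality occurs, with arbitrarily large correction, for every interval in the range of the spectrum if $n=2$, and for every such interval with rational endpoints if $n\ge3$.
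\end{abstract}
\maketitle

\section{Introduction}
When an isolated hypersurface singularity is deformed, the number of its spectral numbers in an interval of length one bounds the corresponding number for the singular points of a nearby fibre. Varchenko \cite{Va} proved this for open intervals and lower weight deformations of weighted homogeneous germs, and Steenbrink \cite{St} for half-open intervals and all deformations. Ebeling and Steenbrink \cite{ES} treated complete intersections, using a spectrum which includes the Milnor cohomology of the ambient space; see also \cite[Section 4]{Eb}. There are versions at infinity \cite{NS}, and topological versions based on Levine--Tristram signatures \cite{BN2,BNR}.

Borodzik and N\'emethi \cite{BN} carried the topological method over to a germ $g_0$ on an arbitrary isolated surface singularity $X_0$. Let $(X_t,g_t)$ be a deformation. Write $\Spc^0$ for the \emph{fractured spectrum} of $g_0$, and $\Spc^1,\dots,\Spc^\ell$ for the fractured spectra of $g_t$ at the singular points of its zero fibre. Their main result \cite[Theorem 6.4.1]{BN} states that
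\[
|\Spc^0\cap J|\ge\sum_{i=1}^\ell|\Spc^i\cap J|-\Irr_1-\Irr_2
\]
for $J=(s,s+1)$ and for $J=\R\setminus[s,s+1]$, provided that $s\in[0,1]$ and $e^{2\pi is}$ is not an eigenvalue of the monodromy of $g_0$. The correction $\Irr_1+\Irr_2$ is made of Betti numbers of a cobordism, and it is at least $\dim IH^2(X_t)$.

This leaves several questions. Is a correction needed, and if so, what is the right one? Can the assumption on $s$ be dropped? What happens in higher dimensions? The signatures see the spectrum only modulo $2$, so even for surfaces they do not separate the two components of $\R\setminus[s,s+1]$. The authors of \cite{BN} also point out that no Hodge theoretical proof was in sight.

In this article we answer these questions. For $X_0$ of any dimension $n\ge2$ and for \emph{every} real $s$ we prove (Theorem~\ref{thm:main}) that
\[
|\Spc^0\cap(s,s+1)|\ge\sum_{i=1}^\ell|\Spc^i\cap(s,s+1)|-\Irr(s).
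\]
The function $\Irr(s)$, introduced in Definition~\ref{def:irr}, depends only on the family $X_t$. Off the integers it is a single Hodge number of the part of the nearby cycles which is supported at the singular point. At the integers it is a smaller quantity, which comes from the link of $X_0$. It vanishes identically if $IH^n(X_t)=0$. We do not assume that $X_0$ is a complete intersection, or normal, or smoothable.

For surfaces the two inequalities of \cite{BN} are replaced by three, which imply them. If $X_0$ is normal, the correction for each of the two outer intervals is the drop of the geometric genus. For instance, it is zero for a rational singularity, however large $b_2(X_t)$ may be.

Theorem~\ref{thm:sharp} shows that the result is sharp. For any $n$ and any rational $s\in(-1,n)$ there are deformations with equality and with $\Irr(s)$ arbitrarily large. For $n=2$ this holds for irrational $s$ too. We do not settle sharpness for irrational $s$ when $n\ge3$, and we do not claim that every given family $X_t$ carries a function realizing equality.

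The proof uses mixed Hodge modules. Two of its ingredients have well known ancestors. We compare the spectra by means of the cohomology of $X_t\setminus g_t^{-1}(0)$ with twisted coefficients, which is the cyclic cover idea of \cite{Va,St}. We compute Hodge numbers through logarithmic forms on a resolution, as in \cite{EV,Bu,BS}. The idea of compensating with the cohomology of $X_t$ is present in \cite{ES}, and for complete intersections our half-open inequalities should be regarded as a variant of that work. The decisive further step is a reciprocity between the nearby cycles of two functions (Lemma~\ref{lem:recip}). It leads to an exact formula for the difference of the two sides of the inequality, and this formula gives both the inequality and most of the extremal examples.

\bigskip

Cohomology has rational coefficients, extended to $\C$ when eigenspaces are taken. Spectral numbers are counted with multiplicity. An inequality between Laurent polynomials is meant coefficientwise. Statement numbers in \cite{BN} refer to the arXiv version.

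\section{Nearby cycles and Hodge polynomials -- Generalities}

\subsection{Review of mixed Hodge modules}\label{ss:mhm}
We recall what we need from \cite{Sa1,Sa2}. A \emph{module} is a mixed Hodge module on an analytic space, or an eigenspace of an automorphism of finite order of such an object. A complex $\cF$ enters our computations through its class $[\cF]$ in the Grothendieck group of modules. The variable $u$ acts on this group as the Tate twist $(-1)$.

Let $f$ be a holomorphic function and $j$ the inclusion of $\{f\ne0\}$. For $\alpha\in\Q$ consider the local system of flat sections of the connection $d-\alpha\,df/f$, with Hodge type $(0,0)$. We denote it by $f^{-\alpha}$ and put
\[
\cF f^{-\alpha}=Rj_*(j^*\cF\otimes f^{-\alpha}),\qquad \cF(*f)=Rj_*j^*\cF .
\]
These functors are exact. The nearby and vanishing cycles $\psi_f,\phi_f$ are normalized so that they are exact too. We write $\psi_f^\alpha,\phi_f^\alpha$ for their summands with monodromy eigenvalue $e^{-2\pi i\alpha}$, and $\psi_f^{\ne1}=\bigoplus_{0<\alpha<1}\psi_f^\alpha$. Then $\psi_f^\alpha\cF=\psi_f^1(\cF f^{-\alpha})$, and $\phi_f^\alpha=\psi_f^\alpha$ for $\alpha\notin\Z$. The following facts are standard.

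\begin{itemize}
\item[(M1)] $\psi_f$ and $\phi_f$ commute with projective direct images. The module $\psi_f\cF$ depends only on $j^*\cF$. On modules supported in $\{f=0\}$ the functor $\phi^1_f$ is the identity.
\item[(M2)] The triangles of the maps `can' and `var' give
\begin{align}
[\cF|_{f=0}]&=[\phi_f^1\cF]-[\psi_f^1\cF]=[\phi_f\cF]-[\psi_f\cF],\label{eq:can}\\
[\cF(*f)]&=[\cF]+u[\psi_f^1\cF]-[\phi_f^1\cF],\label{eq:var}
\end{align}
and consequently
\begin{equation}\label{eq:wang}
[\cF(*f)|_{f=0}]=(u-1)[\psi_f^1\cF].
\end{equation}
\item[(M3)] Let $\cM$ be the intersection complex of a space of pure dimension $n+1$, on no component of which $f$ vanishes identically. The weight filtration of $\psi_f\cM$ is the filtration, centred at $n$, of the logarithm $N$ of the unipotent part of the monodromy. The complex $\cR_f=\cM|_{f=0}[-1]$ is a module, it is the kernel of $N$ on $\psi_f^1\cM$, and
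\[0\to\cR_f\to\psi_f^1\cM\to\phi_f^1\cM\to0\]
is exact.
\item[(M4)] If a module $\cF$ is supported on a curve germ on which $f$ is finite, then $\psi_f\cF$ is the limit of the variation of mixed Hodge structure $f_*\cF[-1]$. In particular its spaces $\Gr_F^p$ have the same dimensions as those of a nearby fibre.
\end{itemize}

\subsection{Hodge polynomials and reciprocity}
If $Z$ is a point or a projective subvariety, we set
\[
h_Z(\cF)=\sum_{j,p}(-1)^j\dim\Gr_F^p\mathbb H^j(Z,\cF)\,u^p .
\]
This is additive and $u$--linear. On a germ with base point $0$ we write $h=h_{\{0\}}$. A module $\cF$ supported at $0$ is a mixed Hodge structure placed in degree zero, hence $h(\cF)\ge0$. This will be our only source of positivity.

\begin{lemma}\label{lem:recip}
Let $f$ and $g$ be functions vanishing at $0$. For every $\cF$:
\begin{itemize}
\item[(a)] $h\big(\psi_f^1(\cF(*g))\big)=h\big(\psi_g^1(\cF(*f))\big)$;
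\item[(b)] $u\,h(\psi_f^1\psi_g^1\cF)-h(\phi_f^1\phi_g^1\cF)$ is symmetric in $f$ and $g$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{eq:wang}, either side of (a) multiplied by $u-1$ equals $h(\cF(*fg))$. This proves (a). By \eqref{eq:var} the left side of (a) is
\[h(\psi_f^1\cF)+u\,h(\psi_f^1\psi_g^1\cF)-h(\psi_f^1\phi_g^1\cF).\]
Applying \eqref{eq:can} twice we get $h(\psi_f^1\phi_g^1\cF)=h(\phi_f^1\phi_g^1\cF)-h(\psi_g^1\cF)-h(\cF)$. So the left side of (a) differs from the expression in (b) by the symmetric term $h(\psi_f^1\cF)+h(\psi_g^1\cF)+h(\cF)$.
\end{proof}

\subsection{The spectra of a germ}
Let $(X,0)$ be a reduced germ of pure dimension $n\ge2$, smooth away from $0$, with link $M$. Let $g\colon(X,0)\to(\C,0)$ have no critical points on $X\setminus0$, and let $\Sigma$ be its Milnor fibre. The stalk $\mathcal H^j(\IC_X)_0$ is $H^{n+j}(M)$ for $j<0$, and zero otherwise. Since $\phi_g\IC_X$ is supported at $0$, there is an exact sequence of mixed Hodge structures
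\begin{equation}\label{eq:frct}
0\to H^{n-1}(M)\to H^{n-1}(\Sigma)\to\phi_g\IC_X\to0 .
\end{equation}
The monodromy acts trivially on the first term.

\begin{definition}\label{def:sp}
For $0<\alpha\le1$ and $p\in\Z$, the multiplicity of $\alpha+n-1-p$ in the \emph{fractured spectrum} $\Spc$ is the coefficient of $u^p$ in $h(\phi_g^\alpha\IC_X)$. The spectrum $\SpM\subset(0,n]$ is defined in the same way from $H^{n-1}(\Sigma)$.
\end{definition}

By \eqref{eq:frct} we have
\begin{equation}\label{eq:twospectra}
\SpM=\Spc+\sum_k\dim\Gr_F^{n-k}H^{n-1}(M)\cdot\{k\}.
\end{equation}
For $n=2$ the same relation is proved in \cite[Theorem 6.2.1(e)]{BN} for the spectrum of the fractured Seifert form. Hence Definition~\ref{def:sp} extends the one from \cite{BN}. In that case $\Spc\subset(0,2)$ is symmetric about $1$.

\section{Local systems on normal crossing pairs}\label{S:nc}

\subsection{Logarithmic Euler characteristics}
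Let $D=\sum_vD_v$ be a simple normal crossing divisor on a complex manifold $Y$, and let $Z$ be a projective variety which is a union of components of $D$. For a bounded complex $\xi$ with coherent, compactly supported cohomology put
\[
\chi_Y(\xi)=\sum_p(-u)^p\,\chi\big(\Omega^p_Y(\log D)\otimes\xi\big).
\]
Tensor products of coherent sheaves are always derived. For a set $I$ of components, $D_I=\bigcap_{v\in I}D_v$ carries the normal crossing divisor cut out by the remaining components, so $\chi_{D_I}$ is defined too. By the residue sequence, $\Omega_Y^1(\log D)|_{D_I}$ is an extension of a trivial bundle of rank $|I|$ by the logarithmic cotangent bundle of $D_I$. Therefore
\begin{equation}\label{eq:res}
\chi_Y(\xi)=(1-u)^{|I|}\chi_{D_I}(\xi)\quad\text{for $\xi$ on $D_I$.}
\end{equation}

Let $L$ be a rank one local system of finite order on $Y\setminus D$, of Hodge type $(0,0)$. Let $\oL$ be its Deligne extension, with residues $r_v\in[0,1)$, and let $\cL$ be the derived direct image of $L$ on $Y$. If $r_v=0$ for all $v\in I$, then $L$ induces a local system on the open stratum of $D_I$, with Deligne extension $\oL|_{D_I}$. We denote its derived direct image on $D_I$ by $\cL_I$. If $D_I\subset Z$, the degeneration of the logarithmic Hodge--de Rham spectral sequence \cite[Section 3]{EV} gives
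\begin{equation}\label{eq:deligne}
h_Z(\cL_I)=\chi_{D_I}(\oL|_{D_I}).
\end{equation}
For a union $E$ of components of $D$, let $E_L$ be the union of those components of $E$ which have $r_v=0$.

\begin{lemma}\label{lem:MV}
With $I$ running over the nonempty sets of components of $E_L$,
\[
[\cO_{E_L}]=\sum_I(-1)^{|I|-1}[\cO_{D_I}],\qquad
[\cL|_E]=\sum_I(-1)^{|I|-1}(1-u)^{|I|}[\cL_I].
\]
Consequently $h_Z(\cL)=\chi_Y(\oL|_{Z_L})$.
\end{lemma}
\begin{proof}
The first formula is the Mayer--Vietoris resolution. If $r_v\ne0$, then $\cL|_{D_v}=0$. If $r_v=0$, the residue triangle along $D_v$ gives $[\cL|_{D_v}]=(1-u)[\cL_{\{v\}}]$. By induction $[\cL|_{D_I}]=(1-u)^{|I|}[\cL_I]$ when $r_v=0$ for all $v\in I$, and $\cL|_{D_I}=0$ otherwise. The second formula now follows by inclusion and exclusion. For the last statement take $E=Z$ and use \eqref{eq:res} and \eqref{eq:deligne}.
\end{proof}

\subsection{Nearby cycles on a normal crossing pair}
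Suppose in addition that $\pi$ is a function on $Y$ with
\[\dv(\pi)=Y'+A,\]
where $A=\sum a_vD_v$ has support $Z$, and $Y'$ is a reduced sum of pairwise disjoint components of $D$ not contained in $Z$ (possibly $Y'=\emptyset$). Assume that the residues of $L$ along $Y'$ vanish. We write $\cL'$ and $\cL'_I$ for the complexes induced by $L$, as above, on $Y'$ and on $D_I\cap Y'$. Put
\[
\kappa=\cO_A(-Y')\simeq\big[\cO_Y(-Y'-A)\to\cO_Y(-Y')\big].
\]

\begin{lemma}\label{lem:kappa}
$\chi_Y(\oL\otimes\kappa)=(u-1)\big(h_Z(\psi_\pi\cL)+h_Z(\cL')\big)$.
\end{lemma}
\begin{proof}
For rational $\beta\in(0,1]$ let $L^\beta=L\otimes\pi^\beta$. Then $Z^\beta:=Z_{L^\beta}$ is the union of those $D_v\subset Z$ for which $r_v+\beta a_v\in\Z$. By \eqref{eq:wang} and Lemma~\ref{lem:MV},
\begin{equation}\label{eq:sumbeta}
(u-1)h_Z(\psi_\pi\cL)=\sum_{0<\beta\le1}h_Z(\cL\pi^\beta)
=\sum_{0<\beta\le1}\chi_Y\big(\overline{L^\beta}|_{Z^\beta}\big).
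\end{equation}
The line bundles $P^\beta=\oL\big(\sum_{D_v\subset Z}\lfloor r_v+\beta a_v\rfloor D_v\big)$ increase from $P^0=\oL$ to $P^1=\oL(A)$, with successive quotients $P^\beta|_{Z^\beta}$. As $\cO_Y(A)\cong\cO_Y(-Y')$, we obtain
\[
\chi_Y(\oL\otimes\kappa)=\sum_{0<\beta\le1}\chi_Y(P^\beta|_{Z^\beta}).
\]
For $\beta<1$ we have $P^\beta=\overline{L^\beta}$. For $\beta=1$ we have $\overline{L^1}\cong\oL$, $P^1\cong\oL(-Y')$ and $Z^1=Z_L$. Thus \eqref{eq:sumbeta} exceeds $\chi_Y(\oL\otimes\kappa)$ by $\chi_Y(\oL|_{Z_L\cap Y'})$. By \eqref{eq:res} and Lemma~\ref{lem:MV} applied on $Y'$, this is $(1-u)h_Z(\cL')$.
\end{proof}

\begin{lemma}\label{lem:kappaE}
Let $E\supset Z$ be a union of components of $D$ containing no component of $Y'$. Then
\[
\chi_Y(\oL|_{E_L}\otimes\kappa)=(u-1)\big(h_Z(\psi_\pi(\cL|_E))+h_Z(\cL')\big).
\]
\end{lemma}
\begin{proof}
We claim that for every nonempty set $I$ of components of $E_L$,
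\begin{equation}\label{eq:stratum}
\chi_{D_I}(\oL|_{D_I}\otimes\kappa)=(u-1)\big(h_Z(\psi_\pi\cL_I)+h_Z(\cL'_I)\big).
\end{equation}
If no member of $I$ lies in $Z$, this is Lemma~\ref{lem:kappa} for the manifold $D_I$. Otherwise $D_I\subset Z$ is compact and $\psi_\pi\cL_I=0$. Since $\cO_Y(-Y'-A)$ is trivial, the class of $\cO_{D_I}\otimes\kappa$ is then
\[[\cO_{D_I}(-Y')]-[\cO_{D_I}]=-[\cO_{D_I\cap Y'}],\]
and \eqref{eq:stratum} follows from \eqref{eq:res} and \eqref{eq:deligne}.

Multiply \eqref{eq:stratum} by $(-1)^{|I|-1}(1-u)^{|I|}$ and sum over $I$. By \eqref{eq:res} and Lemma~\ref{lem:MV}, used on $Y$ and on $Y'$, we get the stated formula with $\cL'|_{E\cap Y'}$ in place of $\cL'$. The restriction does not change $h_Z$, because $Z\subset E$.
\end{proof}

\section{Deformations and their irregularity}

\subsection{Deformations of germs}\label{ss:def}
A \emph{deformation} consists of a flat morphism $\pi\colon(\X,0)\to(\C,0)$ and a function $G\colon(\X,0)\to(\C,0)$. We put $X_t=\pi^{-1}(t)$ and $g_t=G|_{X_t}$. We require that $X_0$ be reduced, of pure dimension $n\ge2$ and smooth away from $0$, and that $g_0$ have no critical points on $X_0\setminus0$. We represent $\X$ in a small open ball, over a much smaller disc, and we fix a small $t\ne0$.

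Let $x_1,\dots,x_\ell$ be the points of $g_t^{-1}(0)$ at which $X_t$ is singular or $g_t$ is critical. The link of $(X_t,x_i)$ and the spectra of $g_t$ at $x_i$ are denoted by $M_i$, $\Spc^i$ and $\SpM^i$. The index $i=0$ refers to $g_0$ on $(X_0,0)$.

Let $C\subset\X$ consist of the origin, of the points where $\pi$ is not smooth, and of the points of $\{G=0\}$ where $(\pi,G)$ is not smooth. Then $C\cap X_0=\{0\}$, so $C$ is finite over the disc. From now on $\cM=\IC_\X$. At each point of $X_0\setminus0$ the space $\X$ is smooth and $\pi$ is a coordinate. If $G$ vanishes at such a point, then $G$ is another coordinate. This gives the following observation.

\begin{lemma}\label{lem:support}
For every $\alpha\in\Q$ the modules $\phi_\pi\cM$, $\phi_\pi(\cM G^{-\alpha})$ and $\phi_\pi\psi_G^\alpha\cM$ are supported at $0$. The module $\phi_G\cM$ is supported on $C$.
\end{lemma}

\subsection{The irregularity function}
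We have $IH^j(X_t)=\mathcal H^{j-n}(\psi_\pi\cM)_0$, which gives this group a mixed Hodge structure. In the same way $H^j(X_t)$ carries one. The restriction of $\psi_\pi\cM$ to $X_0\setminus0$ is $\Q[n]$, so we can form the mixed Hodge structure
\[
K=\coker\big(IH^{n-1}(X_t)\to H^{n-1}(M_0)\big).
\]
Its weights are at most $n-1$, since it is a quotient of $\mathcal H^{-1}(\IC_{X_0})_0$.

\begin{definition}\label{def:irr}
For $k\in\Z$ put
\[
e_k=\dim\Gr_F^{n-k}\big(IH^n(X_t)\oplus K\big),\qquad
e'_k=\sum_{p\le n-1-k,\ q\le k}h^{p,q}(K).
\]
The \emph{irregularity function} of the deformation is given by $\Irr(s)=e_{\lceil s\rceil}$ for $s\in\R\setminus\Z$, and $\Irr(s)=e'_s$ for $s\in\Z$.
\end{definition}

To interpret these numbers, let $\pt\cF$ denote the direct sum of those composition factors of a module $\cF$ which are supported at $0$. For a mixed Hodge structure $H$ of weights at most $n$ put
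\[
\sigma(H)=\sum_{p,q}h^{p,q}(H)\,(u^{p+1}+u^{p+2}+\dots+u^{n-q}),
\]
the bracket being zero if $p+q=n$. Note that $e'_k$ is the coefficient of $u^{n-k}$ in $\sigma(K)$. Finally, let $Q=\mathcal H^{-1}(\cM)_0$; its weights are at most $n$.

\begin{proposition}\label{prop:pt}\
\begin{itemize}
\item[(a)] $[\psi_\pi\cM]=[\IC_{X_0}]+[\pt\psi_\pi\cM]$, and $h(\pt\psi_\pi\cM)=\sum_ke_ku^{n-k}$.
\item[(b)] $h(\phi_\pi^1\cM)=\sigma(Q)+\sigma(K)$.
\item[(c)] $h(\phi_\pi^1\phi_G^1\cM)\ge\sigma(Q)$.
\item[(d)] $e_k=e_{n-k}$ and $e'_k\le\min(e_k,e_{k+1})$. Each of the sums $\sum_{k\ \mathrm{even}}e_k$ and $\sum_{k\ \mathrm{odd}}e_k$ is at most $\dim IH^n(X_t)$.
\end{itemize}
\end{proposition}
\begin{proof}
(a) Let $\cF$ be any module on $X_0$ which equals $\Q[n]$ away from $0$. Then $[\cF]=[\IC_{X_0}]+[\pt\cF]$. The costalk of a perverse sheaf at a point vanishes in negative degrees. Hence $\mathcal H^j(\cF)_0\to H^{n+j}(M_0)$ is bijective for $j<-1$ and injective for $j=-1$. Comparing the stalks of $\cF$ and $\IC_{X_0}$ we find
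\begin{equation}\label{eq:pt}
[\pt\cF]=[\mathcal H^0(\cF)_0]+\big[\coker\big(\mathcal H^{-1}(\cF)_0\to H^{n-1}(M_0)\big)\big].
\end{equation}
Now take $\cF=\psi_\pi\cM$.

(b) Let $f$ be $\pi$ or $G$. By (M3), the Lefschetz decomposition reads
\[[\psi_f^1\cM]=\sum_{w\le n}(1+u+\dots+u^{n-w})[\Gr^W_w\cR_f].\]
Keeping the composition factors supported at $0$ we get
\begin{equation}\label{eq:strings}
h(\pt\psi_f^1\cM)=h(\pt\cR_f)+\sigma(\pt\cR_f),\qquad h(\pt\phi_f^1\cM)=\sigma(\pt\cR_f).
\end{equation}
The quotient $\psi_\pi\cM/\cR_\pi=\phi_\pi\cM$ is supported at $0$, so $\cR_\pi$ and $\psi_\pi\cM$ have the same $\mathcal H^{-1}$. Also $\mathcal H^0(\cR_f)_0=Q$. Thus \eqref{eq:pt} gives $[\pt\cR_\pi]=[Q]+[K]$, and (b) follows.

(c) A perverse sheaf surjects onto the skyscraper given by its degree zero stalk at $0$. So $\cR_G$ surjects onto $Q$, and $h(\pt\phi_G^1\cM)\ge\sigma(Q)$ by \eqref{eq:strings}. The exact functor $\phi_\pi^1$ fixes the composition factors of $\phi_G^1\cM$ supported at $0$. The other factors are supported on $C$, and it sends them to modules supported at $0$. These contribute nonnegatively to $h$.

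(d) By (M3) and complex conjugation, the Hodge numbers of $\pt\psi_\pi\cM$ satisfy $h^{p,q}=h^{n-p,n-q}$. Hence $e_k=e_{n-k}$. By (a) and \eqref{eq:strings},
\[
\sum_ke_ku^{n-k}\ge h(K)+\sigma(K)=\sum_{p,q}h^{p,q}(K)(u^p+\dots+u^{n-q}).
\]
If $(p,q)$ is counted in $e'_k$, then its bracket contains $u^{n-k}$ and $u^{n-k-1}$. This gives the bound for $e'_k$. Every bracket has at least two consecutive terms, so both sums in (d) are at least $\dim K$. They add up to $\dim IH^n(X_t)+\dim K$.
\end{proof}

\subsection{The jump formula}
For $\alpha\in\Q$ define
\begin{align*}
a(\alpha)&=h(\psi_G^\alpha\psi_\pi\cM),\qquad b(\alpha)=h(\psi_\pi\psi_G^\alpha\cM),\qquad c(\alpha)=a(\alpha)-b(\alpha),\\
\tau(\alpha)&=h\big(\psi_\pi(\cM G^{-\alpha})\big)+(1-u)a(\alpha).
\end{align*}
These functions have period $1$, and $c$ is nonzero at only finitely many points of a period. The first term of $\tau$ is the Hodge polynomial of the twisted intersection cohomology of $X_t\setminus g_t^{-1}(0)$.

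\begin{proposition}\label{prop:jump}
For rational numbers $\alpha<\alpha'$ we have
\[
\tau(\alpha)-\tau(\alpha')=(1-u)\sum_{\alpha\le\gamma<\alpha'}c(\gamma).
\]
\end{proposition}
\begin{proof}
The functions $a,b,c,\tau$ make sense for any $\cF$ in place of $\cM$, and they are additive in $[\cF]$. If $\cF$ is supported in $\{\pi=0\}$ or in $\{G=0\}$, they all vanish. Suppose that $\cF$ is supported on a branch of $C$ on which $G\not\equiv0$. Then $\psi_\pi\cF$ and $\psi_G\cF$ are supported at $0$, so $a=b=0$, while $\tau$ is constant by (M4). In all these cases the formula holds.

Let $U=\X\setminus(C\cup\{\pi G=0\})$. We have $\cM|_U=\Q_U[n+1]$, and every simple module supported on $\X\setminus U$ is of one of the types just considered. It is therefore enough to prove the formula when $\cF$ is the derived direct image of $\Q_U$. For the rest of the proof $a,b,c,\tau$ refer to this $\cF$.

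Outside $C$ the space $\X$ is smooth and $\{\pi G=0\}$ has simple normal crossings. Choose a projective resolution $\rho\colon Y\to\X$, which is an isomorphism over $\X\setminus C$, such that $D=\rho^{-1}(\X\setminus U)$ has simple normal crossings and both $\rho^{-1}(C)$ and $Z=\rho^{-1}(0)$ are divisors (see \cite{BM}). Then $\dv(\pi)=Y'+A$, where $Y'$ is the strict transform of $X_0$ and $A$ has support $Z$. Two components of $Y'$ could meet only inside $Z$, which the normal crossing condition forbids. So we are in the situation of Section~\ref{S:nc}.

Let $B$ be the divisor of $G$ on $Y$ and let $E$ be its support. It contains $Z$ and no component of $Y'$. Take $L=G^{-\gamma}$, so that $\oL=\cO_Y(-\lceil\gamma B\rceil)$ and $R\rho_*\cL=\cF G^{-\gamma}$. On $X_0\setminus\{G=0\}$ we have $\psi_\pi\cF=\Q[-1]$. Hence (M1) and \eqref{eq:wang} give
\[
h_Z(\cL')=(1-u)a(\gamma),\qquad h_Z(\psi_\pi(\cL|_E))=(u-1)b(\gamma).
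\]
Lemmas~\ref{lem:kappa} and \ref{lem:kappaE} now read
\[
\chi_Y(\oL\otimes\kappa)=(u-1)\tau(\gamma),\qquad
\chi_Y(\oL|_{E_L}\otimes\kappa)=(u-1)(1-u)c(\gamma).
\]
The sheaves $\cO_Y(-\lceil\gamma B\rceil)$ decrease with $\gamma$ and are left continuous. For small $\varepsilon>0$ we have $\lceil(\gamma+\varepsilon)B\rceil=\lceil\gamma B\rceil+E_L$, so the quotient at $\gamma$ is $\oL|_{E_L}$. The formula follows from the additivity of $\chi_Y$, after division by $u-1$.
\end{proof}

\section{Semicontinuity of the spectra}

\subsection{The inequality for $\Spc$}
We keep the notation of Section~\ref{ss:def} and put
\[
\delta(s)=|\Spc^0\cap(s,s+1)|-\sum_{i=1}^\ell|\Spc^i\cap(s,s+1)|+\Irr(s).
\]

\begin{theorem}\label{thm:main}
For every deformation and every $s\in\R$,
\begin{equation}\label{eq:main}
|\Spc^0\cap(s,s+1)|\ge\sum_{i=1}^\ell|\Spc^i\cap(s,s+1)|-\Irr(s).
\end{equation}
More precisely, for rational $\alpha\in(0,1)$ one has
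\begin{equation}\label{eq:exact1}
\sum_p\delta(\alpha+n-1-p)\,u^p=h\big(\psi_\pi^{\ne1}(\cM G^{-\alpha})\big)+h(\phi_\pi\psi_G^\alpha\cM),
\end{equation}
while at the integers
\begin{equation}\label{eq:exact2}
\sum_p\delta(n-p)\,u^p=u\,h(\psi_\pi^{\ne1}\psi_G^1\cM)+\big(h(\phi_\pi^1\phi_G^1\cM)-\sigma(Q)\big).
\end{equation}
\end{theorem}

\begin{proof}
The right sides of \eqref{eq:exact1} and \eqref{eq:exact2} are nonnegative by Lemma~\ref{lem:support} and Proposition~\ref{prop:pt}(c). The function $\delta$ is constant near any irrational point. So \eqref{eq:main} follows from the two identities.

We first express the spectra through the function $c$. The fibre $X_t$ is transverse to a Whitney stratification of $\X$ adapted to $G$. Hence $\cM|_{X_t}=\IC_{X_t}[1]$, and restriction to $X_t$ commutes with $\phi_G^\gamma$, compatibly with the Hodge filtration (cf.\ \cite{DMST}). By (M4), $h(\psi_\pi\phi_G^\gamma\cM)$ is the sum of the Hodge polynomials of $\phi_{g_t}^\gamma\IC_{X_t}$ at $x_1,\dots,x_\ell$. Let $m(x)$ be the multiplicity of $x$ in $\Spc^0$ minus the sum of its multiplicities in $\Spc^1,\dots,\Spc^\ell$. Using Proposition~\ref{prop:pt}(a) and (M1) we obtain
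\begin{equation}\label{eq:dict}
\begin{split}
c(\gamma)&=\sum_pm(\gamma+n-1-p)\,u^p\qquad(0<\gamma<1),\\
\tilde c:=h(\phi_G^1\psi_\pi\cM)-h(\psi_\pi\phi_G^1\cM)&=\sum_p\big(m(n-p)+e_{n-p}\big)u^p .
\end{split}
\end{equation}

Proposition~\ref{prop:jump}, applied to a full period, gives
\begin{equation}\label{eq:period}
c(1)=-\sum_{0<\gamma<1}c(\gamma).
\end{equation}
By \eqref{eq:var},
\[\tau(1)=h(\psi_\pi\cM)+u\,b(1)-h(\psi_\pi\phi_G^1\cM)+(1-u)a(1),\]
and by \eqref{eq:can}, $h(\psi_\pi\cM)+a(1)=h(\phi_G^1\psi_\pi\cM)$. Thus $\tau(1)=\tilde c-u\,c(1)$. For $0<\alpha<1$, Proposition~\ref{prop:jump} with $\alpha'=1$ and \eqref{eq:period} now yield
\[
\tau(\alpha)-c(\alpha)=\sum_{\alpha<\gamma<1}c(\gamma)+\tilde c+u\sum_{0<\gamma<\alpha}c(\gamma).
\]
By \eqref{eq:dict} this is the left side of \eqref{eq:exact1}.

We compute the same polynomial in a second way. The modules $\phi_\pi^1\cM$ and $\psi_\pi^{\ne1}\cM$ are supported at $0$, so $\psi_G$ kills them. Lemma~\ref{lem:recip}(a) for $\cF=\cM G^{-\alpha}$, followed by \eqref{eq:var}, gives
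\[
h\big(\psi_\pi^1(\cM G^{-\alpha})\big)=h\big(\psi_G^\alpha(\cM(*\pi))\big)=h(\psi_G^\alpha\cM)+u\,a(\alpha).
\]
Substituting this in the definition of $\tau$ we get
\[
\tau(\alpha)-c(\alpha)=h\big(\psi_\pi^{\ne1}(\cM G^{-\alpha})\big)+h(\psi_G^\alpha\cM)+b(\alpha).
\]
By \eqref{eq:can} the last two terms add up to $h(\phi_\pi\psi_G^\alpha\cM)$. This proves \eqref{eq:exact1}.

It remains to treat the integers. By \eqref{eq:dict} and \eqref{eq:period}, the left side of \eqref{eq:exact2} is $-u\,c(1)+\sigma(K)$. We have $a(1)=h(\psi_G^1\psi_\pi^1\cM)$ and $\phi_G^1\phi_\pi^1\cM=\phi_\pi^1\cM$. So Lemma~\ref{lem:recip}(b) gives
\begin{align*}
-u\,c(1)&=u\,h(\psi_\pi^{\ne1}\psi_G^1\cM)+u\,h(\psi_\pi^1\psi_G^1\cM)-u\,h(\psi_G^1\psi_\pi^1\cM)\\
&=u\,h(\psi_\pi^{\ne1}\psi_G^1\cM)+h(\phi_\pi^1\phi_G^1\cM)-h(\phi_\pi^1\cM).
\end{align*}
Proposition~\ref{prop:pt}(b) completes the proof of \eqref{eq:exact2}.
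\end{proof}

\subsection{Special cases and comparison with the topological bound}

\begin{corollary}\label{cor:special}\
\begin{itemize}
\item[(a)] If $J$ is a half-open interval of length one and $k$ is the integer in $J$, then $|\Spc^0\cap J|\ge\sum_{i\ge1}|\Spc^i\cap J|-e_k$.
\item[(b)] If $IH^n(X_t)=0$, for instance if $\X=X_0\times\C$, then \eqref{eq:main} holds without correction for all $s\in\R$.
\item[(c)] If $H^{n-1}(M_0)=0$, then \eqref{eq:main} holds without correction for all $s\in\Z$.
\end{itemize}
\end{corollary}
\begin{proof}
For (a), move the interior of $J$ slightly towards the endpoint which belongs to $J$. Part (b) follows from Proposition~\ref{prop:pt}(d). In (c) we have $K=0$.
\end{proof}

The extreme corrections are classical invariants. Recall that the geometric genus $p_g$ of a normal isolated Cohen--Macaulay singularity is the length of $R^{n-1}\rho_*\cO$ for a resolution $\rho$, and that the other higher direct images vanish.

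\begin{proposition}\label{prop:pg}
If $X_0$ is normal and Cohen--Macaulay, for instance a normal surface, then
\[e_0=e_n=\Delta p_g:=p_g(X_0,0)-\sum_{x\in X_t}p_g(X_t,x).\]
\end{proposition}
\begin{proof}
Let $\rho\colon Y\to\X$ be as in the proof of Proposition~\ref{prop:jump}. Apply Lemma~\ref{lem:kappa} to the divisor $\rho^{-1}(C\cup X_0)$ and the trivial local system, and compare constant terms. For the link $M$ of an $n$--dimensional isolated singularity and for $j\ge n$ we have $\Gr_F^0H^j(M)=0$, since this space is dual to $\Gr_F^nH^{2n-1-j}(M)=0$. The complex $R\rho_*\cL'$ differs from $\IC_{X_0}[-n]$ only by such groups. Away from $X_0$, the same is true of $R\rho_*\cL$ and $\cM[-n-1]$. In view of (M4), $\chi(\kappa)$ is therefore the constant term of $(-1)^n\big(h(\psi_\pi\cM)-h(\IC_{X_0})\big)$. By Proposition~\ref{prop:pt}(a), $\chi(\kappa)=(-1)^ne_n$.

Now we argue as in \cite{El}. The cone of $\cO_\X\to R\rho_*\cO_Y$ has coherent cohomology supported on $C$. So the Euler characteristic of its derived restriction to a fibre of $\pi$ does not depend on the fibre. On $X_t$, which is normal and Cohen--Macaulay, it equals $(-1)^{n-1}\sum_xp_g(X_t,x)$. On $X_0$ it equals $(-1)^{n-1}p_g(X_0,0)+\chi(\kappa)$, by the exact sequence $0\to\kappa\to\cO_{Y'+A}\to\cO_{Y'}\to0$. Hence $e_n=\Delta p_g$, and $e_0=e_n$ by Proposition~\ref{prop:pt}(d).
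\end{proof}

\begin{corollary}\label{cor:surf}
If $X_0$ is a normal surface, then for every $s\in(0,1)$
\begin{align*}
|\Spc^0\cap(0,s)|&\ge\sum_{i=1}^\ell|\Spc^i\cap(0,s)|-\Delta p_g,\\
|\Spc^0\cap(s,s+1)|&\ge\sum_{i=1}^\ell|\Spc^i\cap(s,s+1)|-e_1,\\
|\Spc^0\cap(s+1,2)|&\ge\sum_{i=1}^\ell|\Spc^i\cap(s+1,2)|-\Delta p_g,
\end{align*}
where $e_1=\dim IH^2(X_t)+\dim K-2\Delta p_g$.
\end{corollary}

Next we check that Theorem~\ref{thm:main} contains the theorem of Borodzik and N\'emethi. We write $M_x$ for the link of $(X_t,x)$.

\begin{proposition}\label{prop:compare}
For $n=2$ the correction of \cite[Theorem 6.4.1]{BN} equals
\[
\Irr_1+\Irr_2=\dim IH^2(X_t)+\sum_{x\in X_t,\ g_t(x)\ne0}b_1(M_x).
\]
In particular, it is at least as large as each of $e_1$, $e_0+e_2$, $e'_0$ and $e'_1$.
\end{proposition}
\begin{proof}
Let $W$ be the closure of $X_t$ with small open balls around $x_1,\dots,x_\ell$ removed. By \cite[Lemma 6.5.1]{BN}, $\Irr_1+\Irr_2=b_2(W,\partial W)-\sum_{i\ge1}b_1(M_i)$. We have $H^2(W,\partial W)=H^2_c(X_t)$. The morphism $\Q_{X_t}\to\IC_{X_t}[-2]$ gives an exact sequence
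\[
IH^1_c(X_t)\to\bigoplus_xH^1(M_x)\to H^2_c(X_t)\to IH^2_c(X_t)\to0 .
\]
The first group vanishes because $X_t$ is Stein, and the last one is dual to $IH^2(X_t)$. This proves the formula. The rest is Proposition~\ref{prop:pt}(d).
\end{proof}

For example, for a smoothing of $x^d+y^d+z^d=0$ one has $\Irr_1+\Irr_2=(d-1)^3$, whereas $e_0=e_2=\binom d3$.

\subsection{The inequality for $\SpM$}
For $k\in\Z$ put
\[
\hat e_k=\dim\Gr_F^{n-k}IH^n(X_t)-\dim\Gr_F^{n-k}IH^{n-1}(X_t)+\sum_{i=1}^\ell\dim\Gr_F^{n-k}H^{n-1}(M_i).
\]

\begin{theorem}\label{thm:MHS}
Let $s\in\R\setminus\Z$ and $k=\lceil s\rceil$. Then
\[
|\SpM^0\cap(s,s+1)|\ge\sum_{i=1}^\ell|\SpM^i\cap(s,s+1)|-\hat e_k,
\]
and $\hat e_k\le\dim\Gr_F^{n-k}H^n(X_t)$. For $s\in\Z$ the inequality holds with $e'_s$ in place of $\hat e_k$. In both cases equality holds exactly when it holds in \eqref{eq:main}.
\end{theorem}
\begin{proof}
We saw in the proof of Proposition~\ref{prop:pt} that $IH^{n-1}(X_t)\to H^{n-1}(M_0)$ is injective. So, by \eqref{eq:twospectra}, the difference of the two sides is $\delta(s)$. Applying $\psi_\pi$ to $\Q_\X\to\cM[-n-1]$ we get an exact sequence of limit mixed Hodge structures
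\[
IH^{n-1}(X_t)\to\bigoplus_{x\in X_t}H^{n-1}(M_x)\to H^n(X_t)\to IH^n(X_t)\to0 .
\]
Together with (M4) it gives the bound for $\hat e_k$.
\end{proof}

\begin{remark}
For $n=2$ and $s\in(0,1)$, passing from $\Spc$ to $\SpM$ adds $g(\Gamma)$ elements to $(s,s+1)$, where $g(\Gamma)$ is the total genus of the resolution graph. The term $\Delta_1$ in the arXiv version of \cite[Theorem 6.6.1]{BN} is written with the numbers of cycles $c(\Gamma)$. When comparing it with Theorem~\ref{thm:MHS} one should read $g(\Gamma)$ there, in accordance with \cite[Theorem 6.2.1(e)]{BN}.
\end{remark}

\section{Sharpness of the correction}

\subsection{Intervals with rational endpoints}
The interval $(s,s+1)$ can contain spectral numbers only if $-1<s<n$.

\begin{theorem}\label{thm:sharp}
Let $n\ge2$ and $-1<s<n$. Assume that $s$ is rational or that $n=2$. Then there are deformations of dimension $n$, with $X_0$ normal and $X_t$ smooth, for which \eqref{eq:main} is an equality and $\Irr(s)$ is arbitrarily large.
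\end{theorem}

By Theorem~\ref{thm:MHS} the same deformations give equality for $\SpM$. For rational $s$ one construction suffices. Fix $d\ge2$ and $m\ge1$, let the group $\mu_d$ act on $\C^{n+1}$ by scalars, and put
\begin{equation}\label{eq:family}
\X=\C^{n+1}/\mu_d,\qquad\pi=z_0^d+\dots+z_n^d,\qquad G=G(z_1,\dots,z_n),
\end{equation}
where $G$ is a general form of degree $md$ not involving $z_0$. Then $X_0$ is a normal cone over the Fermat hypersurface $V\subset\mathbb P^n$, and $X_t$ is smooth. The only base point of our linear system of forms lies off $V$. So $\{G=0\}$ is transverse to $V$ by Bertini's theorem, and \eqref{eq:family} is a deformation in the sense of Section~\ref{ss:def}. By Euler's relation, the only singular point of $g_t^{-1}(0)$ lies on the image of the $z_0$--axis, and the germ of $g_t$ there is $G\colon(\C^n,0)\to(\C,0)$.

\begin{proposition}\label{prop:rational}
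For the deformation \eqref{eq:family} one has $\delta(s)=0$ for all $s\in\frac1m\Z$. For each $s\in(-1,n)$, the number $\Irr(s)$ is independent of $m$ and tends to infinity with $d$.
\end{proposition}
\begin{proof}
The space $\X$ is a rational homology manifold, so $\cM=\Q_\X[n+1]$ and $Q=0$. Fix $\alpha\in\frac1m\Z$.

The unit circle acts on $\X$ by $\lambda\cdot[z]=[\lambda^{1/d}z]$. It preserves the balls, and $\pi$ and $G$ have weights $1$ and $m$. So it trivializes the Milnor fibration of $\pi$, together with the subset $\{G=0\}$. Since $m\alpha\in\Z$, the local system $G^{-\alpha}$ has trivial monodromy along the orbits, and is thus pulled back from one fibre. Consequently
\begin{equation}\label{eq:van1}
h\big(\psi_\pi^{\ne1}(\cM G^{-\alpha})\big)=0,\qquad h\big(\psi_\pi^{\ne1}(\cM|_{G=0})\big)=0 .
\end{equation}

On $\C^{n+1}$ the vanishing cycles $\phi_G^\alpha$ of the constant sheaf form a shifted constant sheaf on the $z_0$--axis. Its fibre is the $e^{-2\pi i\alpha}$--eigenspace in the middle cohomology of $\{G=1\}\subset\C^n$. The element $e^{2\pi i/d}\in\mu_d$ acts on $\{G=1\}$ as the $m$--th power of the geometric monodromy, hence trivially on this eigenspace. Taking invariants, we see that $\phi_G^\alpha\cM$ is a shifted constant sheaf on the image of the axis in $\X$. The function $\pi=z_0^d$ is a coordinate on this curve. Therefore
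\begin{equation}\label{eq:van2}
\phi_\pi\phi_G^\alpha\cM=0 .
\end{equation}
For $\alpha\notin\Z$, \eqref{eq:van1} and \eqref{eq:van2} show that the right side of \eqref{eq:exact1} vanishes. For $\alpha=1$ they show the same for \eqref{eq:exact2}, because $[\psi_G^1\cM]=[\phi_G^1\cM]-[\cM|_{G=0}]$.

Finally, $X_t$ is a finite quotient of an $(n-1)$--connected Milnor fibre, so $IH^{n-1}(X_t)=0$. Thus $K=H^{n-1}(M_0)=H^{n-1}_{\mathrm{prim}}(V)$. For $0\le k\le n-1$ we get
\[
e'_k=h^{n-1-k,k}_{\mathrm{prim}}(V)=\Big|\Big\{a\in\{1,\dots,d-1\}^{n+1}:\ \sum a_j=(k+1)d\Big\}\Big|,
\]
which tends to infinity with $d$. By Proposition~\ref{prop:pt}(d), so do $e_0,\dots,e_n$.
\end{proof}

\subsection{Irrational endpoints on surfaces}
We need the description of the small spectral numbers by multiplier modules. For a smooth ambient space it is due to Varchenko and Budur \cite{Bu}; for singular ones compare \cite{Di}. We include the short proof.

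\begin{lemma}\label{lem:mult}
Let $g$ have an isolated singularity on a normal surface germ $X$. Let $\rho\colon Y\to X$ be an embedded resolution of $g$, and $B=\dv(g\circ\rho)$. For $0<\theta<1$,
\[
|\Spc\cap(0,\theta]|=\dim\rho_*\omega_Y/\rho_*\omega_Y(-\lfloor\theta B\rfloor).
\]
Suppose that $X$ is toric and that $g$ is convenient and nondegenerate, with Newton polyhedron $\Gamma_+$. Then this is the number of interior lattice points of the cone of exponents which do not lie in the interior of $\theta\,\Gamma_+$.
\end{lemma}
\begin{proof}
Let $D$ be the support of $B$, $Z=\rho^{-1}(0)$ and $L=g^{-\alpha}$ with $0<\alpha<1$. By \eqref{eq:wang} and Lemma~\ref{lem:MV}, $(u-1)h(\psi_g^\alpha\IC_X)=\chi_Y(\oL|_{Z_L})$. The coefficient of $u^2$ shows that $\alpha$ has multiplicity $\chi\big(\omega_Y(D-\lceil\alpha B\rceil)|_{Z_L}\big)$ in $\Spc$. This sheaf is the quotient of $\omega_Y(-\lfloor(\alpha-\varepsilon)B\rfloor)$ by $\omega_Y(-\lfloor\alpha B\rfloor)$. Both have $R^1\rho_*=0$ by the relative Kawamata--Viehweg vanishing theorem. Summing over $\alpha\le\theta$ gives the formula.

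In the toric case we can take $\rho$ toric. The form $x^iy^j\frac{dx}x\wedge\frac{dy}y$ is a section of $\omega_Y(-\lfloor\theta B\rfloor)$ exactly when, along every toric divisor, the order of $x^iy^j$ exceeds $\theta$ times the order of $g$. This means that $(i,j)$ is in the interior of $\theta\,\Gamma_+$.
\end{proof}

\begin{proposition}\label{prop:irrational}
Let $s\in(0,1)$ be irrational and $d\ge2$. There is a deformation, in which $X_t$ is a smoothing of the surface singularity $A_{d-1}$, such that $\Irr(s)=d-1$ and $\delta(s)=0$.
\end{proposition}
\begin{proof}
Consider the numbers $i/\theta$ with $i\in\Z_{>0}$ and $\theta\in\{s,1-s\}$. Below an integer $j\ge1$ there are $\lfloor sj\rfloor+\lfloor(1-s)j\rfloor=j-1$ of them. So each interval $(j,j+1)$ with $j\ge1$ contains exactly one (this is Beatty's theorem).

We choose integers $0=\varphi(d)<\varphi(d-1)<\dots<\varphi(0)$ and interpolate linearly. We require that $\varphi$ be convex with a vertex at each integer, and that the fractional parts satisfy
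\begin{equation}\label{eq:beatty}
\{\theta\varphi(i/\theta)\}>\theta\qquad\text{for }\theta\in\{s,1-s\},\ 1\le i<\theta d .
\end{equation}
This can be done by descending induction on $j$. Indeed, for the unique $i/\theta\in(j,j+1)$ we have
\[\theta\varphi(i/\theta)=\big(\theta(j+1)-i\big)\varphi(j)+(i-\theta j)\varphi(j+1).\]
The coefficient of $\varphi(j)$ is irrational, so \eqref{eq:beatty} holds for arbitrarily large values of $\varphi(j)$.

Let $f=\sum_{j=0}^dx^jy^{\varphi(j)}$. It is convenient and all its edge polynomials are binomials, so it is nondegenerate and has an isolated singularity. Put
\[
X_t=\{f(x,y)=(y-t)z\}\subset\C^3,\qquad G=z .
\]
In the coordinate $w=z-\sum_{j<d}x^jy^{\varphi(j)-1}$ we have $X_0=\{x^d=yw\}$. This is the toric surface $A_{d-1}$, whose cone of exponents is spanned by $(0,1)$ and $(d,-1)$. On it $g_0=f/y$ is convenient and nondegenerate, and its Newton boundary is the graph of $\varphi-1$. For $t\ne0$ the surface $X_t$ is smooth, because $f$ and $\partial f/\partial x$ have no common zero near the origin with $y\ne0$. For all $t$ the zero fibre of $g_t$ is the curve $\{f=0\}$. Hence $\ell=1$, and the germ of $g_t$ at $x_1$ is a unit times $f$.

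Fix $\theta\in\{s,1-s\}$ and put $\eta_i=\theta\varphi(i/\theta)$. By Lemma~\ref{lem:mult}, $|\Spc^1\cap(0,\theta]|$ counts the pairs $(i,j)$ with $1\le i<\theta d$ and $1\le j\le\eta_i$. Similarly $|\Spc^0\cap(0,\theta]|$ counts those with $1\le i<\theta d$ and $0\le j\le\eta_i-\theta$. By \eqref{eq:beatty} the second count is larger by one for each $i$, that is
\[
|\Spc^0\cap(0,\theta]|-|\Spc^1\cap(0,\theta]|=\lfloor\theta d\rfloor .
\]
Both Milnor fibres are smoothings of $\{f=0\}$, and $M_0,M_1$ are rational homology spheres. So the two spectra have the same cardinality. They are symmetric about $1$, whence
\[
|\Spc^0\cap(s,s+1)|-|\Spc^1\cap(s,s+1)|=-\lfloor sd\rfloor-\lfloor(1-s)d\rfloor=-(d-1).
\]
On the other hand $\Irr(s)=e_1\le b_2(X_t)=d-1$ by Proposition~\ref{prop:pt}(d). Theorem~\ref{thm:main} forces $\Irr(s)=d-1$ and $\delta(s)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
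For rational $s$ apply Proposition~\ref{prop:rational} with $ms\in\Z$. Now let $n=2$ and let $s$ be irrational. The case $s\in(0,1)$ is Proposition~\ref{prop:irrational}. The case $s\in(1,2)$ reduces to $s\in(-1,0)$ by the symmetry of the spectra and the equality $e_0=e_2$.

Suppose then that $\theta=s+1\in(0,1)$. Given $d$, choose $m$ with $\{m\theta\}>1-1/d$ and $\theta':=\lceil m\theta\rceil/m<1$, and consider the deformation \eqref{eq:family}. By homogeneity $\Spc^0\subset\frac1m\Z$ and $\Spc^1\subset\frac1{md}\Z$. Since $\theta'\in\frac1m\Z$ and $\theta'-\theta<1/(md)$, neither spectrum meets $[\theta,\theta')$. Therefore $\delta(s)=\delta(\theta'-1)=0$, and $\Irr(s)$ tends to infinity with $d$.
\end{proof}

\begin{thebibliography}{DMST}

\bibitem[BM]{BM} E.~Bierstone, P.~D.~Milman, \emph{Resolution except for minimal singularities I}, Adv. Math. \textbf{231} (2012); arXiv:1107.5595.

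\bibitem[BN]{BN} M.~Borodzik, A.~N\'emethi, \emph{The Hodge spectrum of analytic germs on isolated surface singularities}, J. Math. Pures Appl. \textbf{103} (2015); arXiv:1308.5080.

\bibitem[BN2]{BN2} M.~Borodzik, A.~N\'emethi, \emph{Spectrum of plane curves via knot theory}, J. London Math. Soc. \textbf{86} (2012); arXiv:1101.5471.

\bibitem[BNR]{BNR} M.~Borodzik, A.~N\'emethi, A.~Ranicki, \emph{On the semicontinuity of the mod 2 spectrum of hypersurface singularities}, arXiv:1210.0798.

\bibitem[Bu]{Bu} N.~Budur, \emph{On Hodge spectrum and multiplier ideals}, Math. Ann. \textbf{327} (2003), 257--270.

\bibitem[BS]{BS} N.~Budur, M.~Saito, \emph{Multiplier ideals, $V$-filtration, and spectrum}, J. Algebraic Geom. \textbf{14} (2005); arXiv:math/0305118.

\bibitem[DMST]{DMST} A.~Dimca, Ph.~Maisonobe, M.~Saito, T.~Torrelli, \emph{Multiplier ideals, $V$-filtrations and transversal sections}, Math. Ann. \textbf{336} (2006); arXiv:math/0601664.

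\bibitem[Di]{Di} B.~Dirks, \emph{Multiplier modules, $V$-filtrations and Bernstein--Sato polynomials on singular ambient varieties}, arXiv:2510.25995.

\bibitem[Eb]{Eb} W.~Ebeling, \emph{Monodromy}, arXiv:math/0507171.

\bibitem[ES]{ES} W.~Ebeling, J.~H.~M.~Steenbrink, \emph{Spectral pairs for isolated complete intersection singularities}, J. Algebraic Geom. \textbf{7} (1998), 55--76.

\bibitem[El]{El} R.~Elkik, \emph{Singularit\'es rationnelles et d\'eformations}, Invent. Math. \textbf{47} (1978), 139--147.

\bibitem[EV]{EV} H.~Esnault, E.~Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar 20, Birkh\"auser, 1992.

\bibitem[NS]{NS} A.~N\'emethi, C.~Sabbah, \emph{Semicontinuity of the spectrum at infinity}, Abh. Math. Sem. Univ. Hamburg \textbf{69} (1999); arXiv:math/9805086.

\bibitem[Sa1]{Sa1} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS \textbf{24} (1988), 849--995.

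\bibitem[Sa2]{Sa2} M.~Saito, \emph{Mixed Hodge modules}, Publ. RIMS \textbf{26} (1990), 221--333.

\bibitem[St]{St} J.~H.~M.~Steenbrink, \emph{Semicontinuity of the singularity spectrum}, Invent. Math. \textbf{79} (1985), 557--565.

\bibitem[Va]{Va} A.~N.~Varchenko, \emph{On semicontinuity of the spectrum and an upper bound for the number of singular points of projective hypersurfaces}, Soviet Math. Dokl. \textbf{27} (1983), 735--739.

\end{thebibliography}

\end{document}
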